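\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the affine hemisphere theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klartag proved that every $n$-dimensional, compact, convex set $K \subseteq \RR^{n+1}$ is the anchor of an affine hemisphere, which is unique up to affine maps and has the Santal\'o point of $K$ as its center. We give a short proof of this theorem. Apart from the interior regularity of the Monge--Amp\`ere equation, it requires only calculus and basic convexity. Uniqueness follows from the arithmetic-geometric mean inequality and an integration by parts. Existence rests on a single estimate, obtained by averaging the inequality that defines the Legendre transform.
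\end{abstract}

\section{Introduction}

Consider a smooth, connected hypersurface $M \subseteq \RR^{n+1}$ whose second fundamental form is everywhere definite. Such a hypersurface is called {\it locally strongly-convex}. When the tangent hyperplane at $y \in M$ is pushed slightly towards the convex side, it meets $M$, near $y$, in the boundary of a small $n$-dimensional convex body. The barycenters of these bodies trace a curve that starts at $y$, and the tangent line to this curve at $y$ is the {\it affine normal line} $\ell_M(y)$. If a point $p$ lies on all of these lines, then $M$ is {\it affinely-spherical with center $p$}.

These hypersurfaces go back to Tzitz\'eica; their history is surveyed by Loftin \cite{Lof}. When the center lies on the convex side, the only complete examples are ellipsoids. Klartag \cite{K} discovered that there are many more examples if the hypersurface is allowed to end on a hyperplane through its center.

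\begin{definition} \label{def_hemi}
Let $K \subseteq \RR^{n+1}$ be an $n$-dimensional, compact, convex set. An ``affine hemisphere with anchor $K$'' is a smooth, connected, locally strongly-convex hypersurface $M \subseteq \RR^{n+1}$ with two properties:
\begin{enumerate}
\item $M$ is disjoint from the affine span of $K$, and $M \cup K$ is the boundary of an $(n+1)$-dimensional, compact, convex set $\tilde K$.
\item $M$ is affinely-spherical, and its center belongs to the relative interior of $K$.
\end{enumerate}
\end{definition}

The polar of a set $S \subseteq \RR^n$ is $S^{\circ} = \{ y \, ; \, \forall x \in S, \ \langle x, y \rangle \leq 1 \}$. A convex body $K \subseteq \RR^n$ has exactly one interior point $z$ for which the barycenter of $(K - z)^{\circ}$ is the origin. This is the {\it Santal\'o point} of $K$, an affinely-invariant notion; see Schneider \cite{Sch}.

\begin{theorem}[Klartag \cite{K}] \label{thm_main}
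Every $n$-dimensional, compact, convex set $K \subseteq \RR^{n+1}$ is the anchor of an affine hemisphere. The center of any such hemisphere is the Santal\'o point of $K$, and any two of them differ by an invertible affine map that fixes $K$ pointwise.
\end{theorem}

The proof in \cite{K} reduces the theorem to the equation $\det \nabla^2 \vphi = C \vphi^{-(n+2)}$. This equation is solved through a theory of $q$-moment measures, modeled on works of Berman and Berndtsson \cite{BB} and of Cordero-Erausquin and Klartag \cite{CK}. Uniqueness is obtained from a tangent form of the Borell--Brascamp--Lieb inequality, together with Dubuc's description of the equality cases. Huynh and Santambrogio \cite{HS}, following \cite{San}, gave a second approach to $q$-moment measures, based on optimal transport and displacement convexity. Both \cite{K} and \cite{HS} treat general measures, which Theorem \ref{thm_main} does not require and which we do not discuss. Related variational problems are studied by Collins and Firester \cite{CF} and by Fox \cite{Fox}.

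We keep Klartag's equation and, in a constrained form, his variational principle. The proof becomes simpler in three places.

\begin{enumerate}
\item {\it Existence.} We translate $\vphi$ so that its Legendre transform is orthogonal to the linear functions. One integration then gives $\vphi(x) \geq 1 + c|x|$, and no other a priori estimate is needed. The first variation produces an Alexandrov solution directly, so the regularity theory of transport maps is not used.
\item {\it Uniqueness.} Two solutions are compared through the explicit map $(\nabla \vphi_1)^{-1} \circ \nabla \vphi_0$. Although it need not be a gradient, its differential has positive eigenvalues, and this suffices. We use no inequality of Brunn--Minkowski type and no optimal transport.
\item {\it Geometry.} We derive the equation for the hemisphere itself, viewed as a radial graph, from the definition of the affine normal. Polar hypersurfaces, cone measures and the duality of affine spheres are not needed.
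\end{enumerate}

We have not seen the normalization in the first item, or this use of the map in the second, elsewhere. The surrounding techniques are known. The first variation of the Legendre transform is computed as in Gangbo \cite{Gan} and in \cite{BB, K}, and interior regularity is applied to a variational solution in a similar way in \cite{Fox}. Combining a Jacobian equation with the arithmetic-geometric mean inequality and an integration by parts is the scheme of the transport proofs of geometric inequalities; see Cordero-Erausquin, Nazaret and Villani \cite{CNV}, and \cite[Theorem 8]{CK} for moment measures. Remark \ref{rem_area} explains a link with the work of Trudinger and Wang \cite{TW}. Radial graphs are standard for hyperbolic affine spheres \cite{Lof}, and formula (\ref{eq_radial}) below for the hemisphere is implicit in \cite{K} and explicit in \cite{HS}.

\medskip
In what follows, smooth means $C^\infty$, and a smooth function is {\it strongly-convex} if its Hessian is positive-definite everywhere. For $L \subseteq \RR^n$ and $\vphi: \RR^n \to \RR$ we write
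$$ h_L(x) = \sup_{y \in L} \langle x, y \rangle, \qquad \vphi^*(y) = \sup_{x \in \RR^n} \left[ \langle x, y \rangle - \vphi(x) \right]. $$
The set of subgradients of $\vphi$ at $x$ is $\partial \vphi(x)$, and $\partial \vphi(A) = \bigcup_{x \in A} \partial \vphi(x)$. We use the following textbook facts \cite[Sections 23--26]{Roc}. In an open set where it is finite, a convex function has a subgradient everywhere and is differentiable almost everywhere. For a convex $\vphi: \RR^n \to \RR$,
\begin{equation} \label{eq_subdiff}
y \in \partial \vphi(x) \quad \Longleftrightarrow \quad x \in \partial \vphi^*(y) \quad \Longleftrightarrow \quad x \text{ maximizes } \langle \cdot, y \rangle - \vphi.
\end{equation}
If $\vphi: \RR^n \to \RR$ is smooth and strongly-convex, then $\nabla \vphi$ is a diffeomorphism from $\RR^n$ onto an open, convex set.

\section{An extremal problem}

Throughout this section $L \subseteq \RR^n$ is a non-empty, bounded, open, convex set with barycenter at the origin. Our aim is to construct a weak solution of Klartag's equation.

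\begin{theorem} \label{thm_weak}
There exist $C > 0$ and a convex function $\vphi: \RR^n \to (0, \infty)$, tending to infinity at infinity, such that $L \subseteq \partial \vphi(\RR^n) \subseteq \overline{L}$ and
\begin{equation} \label{eq_weak}
\Vol_n(\partial \vphi(A)) = C \int_A \vphi^{-(n+2)} \qquad \text{for every Borel set } A \subseteq \RR^n.
\end{equation}
\end{theorem}

Let $\mu$ be the uniform probability measure on $L$, and let $R = \sup_{y \in L} |y|$. For a continuous function $\vphi: \RR^n \to \RR$, convex or not, put
$$ E(\vphi) = \int_L \vphi^* d \mu. $$
This is well-defined in $(-\infty, +\infty]$ because $\vphi^* \geq -\vphi(0)$. Let $\cF$ be the class of continuous functions with $E(\vphi) \leq -1$. For instance, $1 + h_L \in \cF$. The Legendre transform of $x \mapsto \vphi(x + a)$ is $\vphi^*(y) - \langle a, y \rangle$. Since $\int y \, d\mu(y) = 0$, the class $\cF$ is invariant under translations.

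\begin{lemma} \label{lem_growth}
There is $c > 0$, depending only on $L$, such that every function in $\cF$ has a translate $\vphi$ with
\begin{equation} \label{eq_growth}
\vphi(x) \geq 1 + c |x| \qquad \qquad (x \in \RR^n).
\end{equation}
\end{lemma}

\begin{proof}
The covariance matrix $\Sigma$ of $\mu$ is invertible, and translating by $a$ subtracts $\Sigma a$ from the vector $\int y \, \vphi^*(y) d\mu(y)$. Choose the translate for which this vector vanishes. For a unit vector $\theta$, the function $1 + \langle \theta, y \rangle / R$ is a probability density with respect to $\mu$. Averaging the inequality $\vphi(x) \geq \langle x, y \rangle - \vphi^*(y)$ against it, we get
$$ \vphi(x) \geq \int_L \big( \langle x, y \rangle - \vphi^*(y) \big) \left( 1 + \frac{\langle \theta, y \rangle}{R} \right) d\mu(y) = \frac{\langle \Sigma x, \theta \rangle}{R} - E(\vphi). $$
The best choice of $\theta$ gives $\vphi(x) \geq 1 + |\Sigma x| / R$.
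\end{proof}

In particular, the functional
$$ V(\vphi) = \int_{\RR^n} \vphi^{-(n+1)} $$
is positive and bounded on $\cF$.

\begin{lemma} \label{lem_max}
The supremum of $V$ over $\cF$ is attained at a convex function $\vphi$ that satisfies (\ref{eq_growth}) and
\begin{equation} \label{eq_lip}
\vphi(x + z) - \vphi(x) \leq h_L(z) \qquad \qquad (x, z \in \RR^n).
\end{equation}
\end{lemma}

\begin{proof}
Given $\vphi \in \cF$, let $\hat \vphi(x) = \sup_{y \in L} [\langle x, y \rangle - \vphi^*(y)]$. This is a finite, convex function that satisfies (\ref{eq_lip}). Moreover, $\hat \vphi \leq \vphi$ in $\RR^n$ and $\hat \vphi^* \leq \vphi^*$ in $L$, so $\hat \vphi \in \cF$ and $V(\hat \vphi) \geq V(\vphi)$. By Lemma \ref{lem_growth}, there is thus a maximizing sequence $\vphi_k \in \cF$ of convex functions that satisfy (\ref{eq_growth}) and (\ref{eq_lip}). They are all $R$-Lipschitz.

The numbers $\vphi_k(0)$ are bounded. Otherwise a subsequence would tend to infinity pointwise, and along it $V(\vphi_k) \to 0$, by (\ref{eq_growth}) and dominated convergence. By the Arzel\`a--Ascoli theorem we may assume that $\vphi_k$ converges pointwise to a convex function $\vphi$, which satisfies (\ref{eq_growth}) and (\ref{eq_lip}). Dominated convergence gives $V(\vphi) = \sup_{\cF} V$. Finally, $\vphi^* \leq \liminf_k \vphi_k^*$ by the definition of the Legendre transform, and $\vphi_k^* \geq -\sup_j \vphi_j(0)$. Hence $E(\vphi) \leq -1$ by Fatou's lemma.
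\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weak}]
Let $\vphi$ be the maximizer from Lemma \ref{lem_max}. The convex function $\psi = \vphi^*$ is $\mu$-integrable, so it is finite throughout the open set $L$. Thus $L \subseteq \partial \vphi(\RR^n)$ by (\ref{eq_subdiff}), while $\partial \vphi(\RR^n) \subseteq \overline L$ by (\ref{eq_lip}).

Fix a continuous, compactly-supported $f: \RR^n \to \RR$. Let $y \in L$ be a point where $\psi$ is differentiable. The concave function $g = \langle \cdot, y \rangle - \vphi$ has the unique maximizer $x_0 = \nabla \psi(y)$, and therefore it tends to $-\infty$ at infinity. For $t \in \RR$ let $x_t$ be a maximizer of $g - t f$. Then $g(x_t) \geq g(x_0) - 2 |t| \sup |f|$, so $x_t \to x_0$ as $t \to 0$. Also,
$$ -t f(x_0) \leq (\vphi + t f)^*(y) - \psi(y) \leq -t f(x_t). $$
By bounded convergence, the function $e(t) = E(\vphi + t f) - E(\vphi)$ satisfies
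$$ e'(0) = -\int_L f(\nabla \psi) \, d\mu. $$
Set $\vphi_t = \vphi + t f + e(t)$. Then $E(\vphi_t) = E(\vphi)$, so $\vphi_t \in \cF$ and $V(\vphi_t)$ is maximal at $t = 0$. Since $|\vphi_t - \vphi| \leq 2 |t| \sup |f|$, the bound (\ref{eq_growth}) allows us to differentiate under the integral sign. We obtain $\int (f + e'(0)) \vphi^{-(n+2)} = 0$, that is,
$$ \int_L f(\nabla \psi(y)) \, dy = C \int_{\RR^n} f \vphi^{-(n+2)}, \qquad \text{where} \quad C = \frac{\Vol_n(L)}{\int_{\RR^n} \vphi^{-(n+2)}}. $$
As $f$ is arbitrary, the set $\{ y \in L \, ; \, \nabla \psi(y) \in A \}$ has volume $C \int_A \vphi^{-(n+2)}$ for every Borel set $A$. By (\ref{eq_subdiff}) and the inclusion $\partial \vphi(A) \subseteq \overline L$, this set differs from $\partial \vphi(A)$ by a null set. This proves (\ref{eq_weak}).
\end{proof}

\section{The Monge--Amp\`ere equation}

Now let $L \subseteq \RR^n$ be any bounded, open, convex set that contains the origin. By a {\it solution} of the problem
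\begin{equation} \label{eq_MA}
\det \nabla^2 \vphi = C \vphi^{-(n+2)} \quad \text{in } \RR^n, \qquad \qquad \nabla \vphi(\RR^n) = L,
\end{equation}
we mean a smooth, convex function $\vphi: \RR^n \to (0, \infty)$ that satisfies it for some constant $C > 0$. This section contains our proof of the following result, which is Theorem 3.10 of \cite{K}.

\begin{theorem} \label{thm_MA}
Problem (\ref{eq_MA}) has a solution if and only if the barycenter of $L$ is the origin. Any two solutions are related by $\vphi_1(x) = \lambda \vphi_0(x / \lambda + a)$ for some $\lambda > 0$ and $a \in \RR^n$.
\end{theorem}

The one deep result that we quote is Caffarelli's interior regularity theorem \cite{Caf1, Caf2}, combined with the Schauder estimates. An exposition is given in \cite[Chapter 4]{Fig}.

\begin{theorem}[Caffarelli] \label{thm_caf}
Let $\Omega \subseteq \RR^n$ be a bounded, open, convex set, and let $u: \overline \Omega \to \RR$ be convex, continuous and constant on $\partial \Omega$. Suppose that $\Vol_n(\partial u(A)) = \int_A g$ for all Borel sets $A \subseteq \Omega$, where $g$ is bounded between two positive constants. If $g \in C^{k, \alpha}_{loc}(\Omega)$ for an integer $k \geq 0$ and some $0 < \alpha < 1$, then $u \in C^{k+2, \alpha}_{loc}(\Omega)$.
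\end{theorem}

\begin{proof}[Proof of the existence part of Theorem \ref{thm_MA}]
Suppose that the barycenter of $L$ is the origin, and take $\vphi$ from Theorem \ref{thm_weak}. It is positive and locally Lipschitz, and the sets $\Omega = \{ \vphi < s \}$ are bounded. Applying Theorem \ref{thm_caf} repeatedly in these sets, with $g = C \vphi^{-(n+2)}$, we see that $\vphi$ is smooth. Now (\ref{eq_weak}) says that $\det \nabla^2 \vphi = C \vphi^{-(n+2)}$. Consequently $\nabla \vphi(\RR^n)$ is open. Since it lies between $L$ and $\overline L$, it equals $L$.
\end{proof}

Every solution $\vphi$ of (\ref{eq_MA}) is strongly-convex and has a bounded gradient. Since $0 \in L$, it attains its positive minimum at a single point. By convexity, $\vphi(x) \geq c (1 + |x|)$ for some $c > 0$. Hence $V(\vphi) = \int \vphi^{-(n+1)}$ is finite, and $(1 + |x|) \vphi^{-(n+2)}$ is integrable.

\begin{lemma} \label{lem_parts}
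Let $\vphi$ solve (\ref{eq_MA}), and let $X: \RR^n \to \RR^n$ be a smooth vector field such that $\dv X \geq 0$ and $|X| \vphi^{-(n+2)}$ is integrable. Then
$$ \int_{\RR^n} \frac{\dv X}{\vphi^{n+1}} = (n+1) \int_{\RR^n} \frac{\langle X, \nabla \vphi \rangle}{\vphi^{n+2}}. $$
\end{lemma}

\begin{proof}
For $s > \min \vphi$, the divergence theorem in the smooth, bounded domain $\{ \vphi < s \}$ gives
$$ \int_{\{ \vphi < s \}} \left( \frac{1}{\vphi^{n+1}} - \frac{1}{s^{n+1}} \right) \dv X = (n+1) \int_{\{ \vphi < s \}} \frac{\langle X, \nabla \vphi \rangle}{\vphi^{n+2}}. $$
Let $s \to \infty$, using monotone convergence on the left and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of the necessity and uniqueness parts of Theorem \ref{thm_MA}]
If $\vphi$ is a solution, then the substitution $y = \nabla \vphi(x)$ and Lemma \ref{lem_parts} for constant fields yield
$$ \int_L y \, dy = C \int_{\RR^n} \frac{\nabla \vphi}{\vphi^{n+2}} = 0. $$
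So the barycenter condition is necessary.

Let $\vphi_0$ and $\vphi_1$ be two solutions. Replacing $\vphi(x)$ by $\lambda \vphi(x / \lambda)$ multiplies the constant in (\ref{eq_MA}) by $\lambda^2$, so we may assume that $C = 1$ for both. Their gradients have the same image, hence
$$ T = (\nabla \vphi_1)^{-1} \circ \nabla \vphi_0 $$
is a diffeomorphism of $\RR^n$. Its differential $DT = (\nabla^2 \vphi_1 \circ T)^{-1} \nabla^2 \vphi_0$ is a product of two positive-definite matrices, so it is diagonalizable with positive eigenvalues. By (\ref{eq_MA}),
\begin{equation} \label{eq_jac}
\det DT = \left( \frac{\vphi_1 \circ T}{\vphi_0} \right)^{n+2}.
\end{equation}
In other words, $T$ pushes the measure $\vphi_0^{-(n+2)} dx$ forward to $\vphi_1^{-(n+2)} dx$. The arithmetic-geometric mean inequality, for the $n$ eigenvalues of $DT$ together with two ones, reads
\begin{equation} \label{eq_amgm}
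(n+2) \, \frac{\vphi_1 \circ T}{\vphi_0} \leq \dv T + 2.
\end{equation}
We integrate (\ref{eq_amgm}) against $\vphi_0^{-(n+1)}$. By the push-forward property, the left-hand side contributes $(n+2) V(\vphi_1)$. For the right-hand side, note that $\dv T > 0$ and $\int |T| \vphi_0^{-(n+2)} = \int |x| \vphi_1^{-(n+2)} < \infty$. We apply Lemma \ref{lem_parts} to $\vphi_0$ and $T$, change variables using $\nabla \vphi_0 = \nabla \vphi_1 \circ T$, and apply the lemma again to $\vphi_1$ and $X(x) = x$:
$$ \int_{\RR^n} \frac{\dv T}{\vphi_0^{n+1}} = (n+1) \int_{\RR^n} \frac{\langle T, \nabla \vphi_0 \rangle}{\vphi_0^{n+2}} = (n+1) \int_{\RR^n} \frac{\langle x, \nabla \vphi_1 \rangle}{\vphi_1^{n+2}} = n V(\vphi_1). $$
The integrated inequality is therefore
\begin{equation} \label{eq_compare}
(n+2) V(\vphi_1) \leq n V(\vphi_1) + 2 V(\vphi_0),
\end{equation}
or $V(\vphi_1) \leq V(\vphi_0)$. The roles of $\vphi_0$ and $\vphi_1$ may be exchanged, so equality holds in (\ref{eq_compare}). By continuity, equality holds in (\ref{eq_amgm}) at every point, and all eigenvalues of $DT$ equal one. Since $DT$ is diagonalizable, $DT = \id$ and $T$ is a translation. By (\ref{eq_jac}), $\vphi_1 \circ T = \vphi_0$.
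\end{proof}

\begin{remark} \label{rem_area}
For a solution with $C = 1$ we have $V(\vphi) = \int_L (\det \nabla^2 \vphi^*)^{1/(n+2)}$, which is the affine area of the graph of $\vphi^*$. In the variable $y = \nabla \vphi_0(x)$, inequality (\ref{eq_amgm}) says that the concave function $A \mapsto (\det A)^{1/(n+2)}$ lies below its tangent. Trudinger and Wang \cite{TW} use the same concavity to prove uniqueness in the affine Plateau problem for graphs.
\end{remark}

\section{The affine normals of a radial graph}

We next show that the equation in (\ref{eq_MA}) describes affinely-spherical hypersurfaces. Write the points of $\RR^{n+1}$ as $(x,t) \in \RR^n \times \RR$, and let $\cH = \{ t > 0 \}$. For a convex function $\vphi: \RR^n \to (0, \infty)$, the function $G_\vphi(x,t) = t \vphi(x/t)$ is convex and $1$-homogeneous in $\cH$. The {\it radial graph} associated with $\vphi$ is
\begin{equation} \label{eq_radial}
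M_\vphi = \{ G_\vphi = 1 \} = \left \{ \frac{(x,1)}{\vphi(x)} \, ; \, x \in \RR^n \right \}.
\end{equation}
When $\vphi$ is smooth, this is a smooth, connected hypersurface. Suppose that $\vphi_1(x) = \lambda \vphi_0(A x + a)$ with $\lambda > 0$, $a \in \RR^n$ and $A$ an invertible matrix. Then $M_{\vphi_1}$ is carried onto $M_{\vphi_0}$ by the linear map
\begin{equation} \label{eq_linear}
(x,t) \mapsto \lambda (A x + t a, t).
\end{equation}

The following criterion is classical. We include a proof that starts from the definition of $\ell_M(y)$.

\begin{proposition} \label{prop_local}
Let $\vphi: \RR^n \to (0, \infty)$ be smooth and convex. Then $M_\vphi$ is locally strongly-convex and affinely-spherical with center at the origin if and only if $\Phi = \vphi^{n+2} \det \nabla^2 \vphi$ is a positive constant.
\end{proposition}

\begin{proof}
Fix $x_0 \in \RR^n$ and let $y_0 = (x_0, 1) / \vphi(x_0)$. It suffices to prove two claims:
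\begin{enumerate}
\item[(i)] The second fundamental form at $y_0$ is definite if and only if $\Phi(x_0) > 0$.
\item[(ii)] In this case, the affine normal line at $y_0$ contains the origin if and only if $\nabla \Phi(x_0) = 0$.
\end{enumerate}
Passing from $\vphi$ to $\lambda \vphi(Ax + a)$ changes $M_\vphi$ by a linear map, and replaces $\Phi$ by a positive multiple of $\Phi(Ax + a)$. We may thus assume that $x_0 = 0$ and $\vphi(0) = 1$. Write
$$ \vphi(x) = 1 + \langle v, x \rangle + Q(x) + P_0(x) + O(|x|^4), $$
where $Q$ and $P_0$ are homogeneous polynomials of degrees two and three. On the half-space $\{ \langle v, x \rangle < 1 \}$ consider the convex function $g(x) = G_\vphi(x, 1 - \langle v, x \rangle)$. Its Taylor expansion is
\begin{equation} \label{eq_taylor}
g(x) = 1 + Q(x) + P(x) + O(|x|^4), \qquad \text{where} \quad P(x) = P_0(x) + \langle v, x \rangle Q(x).
\end{equation}
We switch to the linear coordinates $(x,s)$, with $s = t + \langle v, x \rangle$. Near $y_0 = (0,1)$ the hypersurface is given by $s \, g(x/s) = 1$, so it is a graph of the form $s = 1 - Q(x) + O(|x|^3)$. This proves (i), and shows that the tangent hyperplane at $y_0$ is $\{ s = 1 \}$.

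For (ii) we may assume in addition that $\nabla^2 \vphi(0) = \id$, so that $Q(x) = |x|^2/2$. For small $\eps > 0$, the section of $M_\vphi$ at height $s = 1/(1+\eps)$ bounds the body
$$ \frac{D_\eps \times \{ 1 \}}{1 + \eps}, \qquad \text{where} \quad D_\eps = \{ g \leq 1 + \eps \}. $$
By (\ref{eq_taylor}) and convexity, $D_\eps$ lies between two balls about the origin with radii $\sqrt{2 \eps} (1 + o(1))$. Since $g$ is constant on $\partial D_\eps$, the mean over $D_\eps$ of
$$ \nabla g(x) = x + \nabla P(x) + O(|x|^3) $$
is zero. The components of $\nabla P$ are quadratic forms, and the mean of a quadratic form $q$ over the ball of radius $\sqrt{2 \eps}$ is $\eps \Delta q / (n+2)$. Hence the barycenter of $D_\eps$ equals $-\eps w / (n+2) + o(\eps)$, where
$$ w = \nabla \Delta P = \nabla \Delta \vphi(0) + (n+2) v = \nabla \log \Phi(0). $$
The barycenter of the section is therefore $(0,1) - \eps \, (w/(n+2), 1) + o(\eps)$. So the affine normal line passes through $(0,1)$ in the direction $(w/(n+2), 1)$, and it contains the origin exactly when $w = 0$.
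\end{proof}

\section{The anchor}

To complete the proof of Theorem \ref{thm_main}, we must match the condition $\nabla \vphi(\RR^n) = L$ with the anchor. We identify $\RR^n$ with the hyperplane $\{ t = 0 \}$. Let $\vphi: \RR^n \to (0, \infty)$ be smooth and convex. By convexity and the mean value theorem, for all $x, z \in \RR^n$ and $t > 0$,
$$ t \vphi(z) + \langle \nabla \vphi(z), x - t z \rangle \leq G_\vphi(x,t) \leq t \vphi(0) + h_{\nabla \vphi(\RR^n)}(x). $$
Since $z$ is arbitrary, it follows that
\begin{equation} \label{eq_limit}
\lim_{t \to 0^+} G_\vphi(x,t) = h_{\nabla \vphi(\RR^n)}(x) \qquad \qquad (x \in \RR^n).
\end{equation}

\begin{proposition} \label{prop_global}
Let $K \subseteq \RR^n$ be a compact, convex set with the origin in its interior, and let $L$ be the interior of $K^\circ$. The affine hemispheres in $\cH$ with anchor $K$ and center at the origin are precisely the hypersurfaces $M_\vphi$, where $\vphi$ is a solution of (\ref{eq_MA}).
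\end{proposition}

\begin{proof}
Note that $h_L$ is the Minkowski functional of $K$. Suppose that $\vphi$ solves (\ref{eq_MA}). Then $G_\vphi$ is Lipschitz in $x$, uniformly in $t$. By (\ref{eq_limit}), it extends to a continuous function $G$ on $\overline \cH$ with $G(x,0) = h_L(x)$. This extension is convex, $1$-homogeneous and positive away from the origin. Hence $\tilde K = \{ G \leq 1 \}$ is an $(n+1)$-dimensional, compact, convex set with boundary $M_\vphi \cup K$. By Proposition \ref{prop_local}, $M_\vphi$ is an affine hemisphere with center at the origin.

Conversely, let $M \subseteq \cH$ be an affine hemisphere with anchor $K$ and center at the origin. The body $\tilde K$ of Definition \ref{def_hemi} lies in $\overline \cH$ and meets $\{ t = 0 \}$ in $K$. It contains a cone with base $K$, and hence a half-ball about the origin. Its Minkowski functional $G$ is therefore finite, convex and lower semi-continuous in $\overline \cH$. It is positive away from the origin, and $G(x,0) = h_L(x)$. Put $\vphi(x) = G(x,1)$. Then $G = G_\vphi$ in $\cH$, and $M = \cH \cap \partial \tilde K = M_\vphi$.

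A hyperplane that supports $\tilde K$ and passes through the origin must contain $K$, so it is $\{ t = 0 \}$. Thus no tangent hyperplane of $M$ passes through the origin. It follows that the bijection $(x,t) \mapsto x/t$ from $M$ to $\RR^n$ is a diffeomorphism. Since $\vphi(x/t) = 1/t$ on $M$, the function $\vphi$ is smooth. By Proposition \ref{prop_local} it satisfies the differential equation in (\ref{eq_MA}), and in particular it is strongly-convex.

Finally, $t \mapsto G(x,t)$ is finite, convex and lower semi-continuous on $[0,1]$, hence continuous. By (\ref{eq_limit}), the open, convex sets $\nabla \vphi(\RR^n)$ and $L$ have the same support function, so they coincide.
\end{proof}

\begin{proof}[Proof of the existence part of Theorem \ref{thm_main}]
Choose affine coordinates in which $K \subseteq \{ t = 0 \}$ and the Santal\'o point of $K$ is the origin. The interior $L$ of $K^\circ \subseteq \RR^n$ then has its barycenter at the origin. Theorem \ref{thm_MA} provides a solution $\vphi$ of (\ref{eq_MA}), and by Proposition \ref{prop_global}, $M_\vphi$ is an affine hemisphere with anchor $K$.
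\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem \ref{thm_main}]
Let $M$ be any affine hemisphere with anchor $K$. Choose affine coordinates in which $K \subseteq \{ t = 0 \}$ and the center of $M$ is the origin. Being connected, $M$ lies on one side of $\{ t = 0 \}$, and after a possible reflection $t \mapsto -t$ it lies in $\cH$. By Proposition \ref{prop_global}, $M = M_{\vphi_0}$ for a solution $\vphi_0$ of (\ref{eq_MA}), where $L$ is the interior of $K^\circ$. By Theorem \ref{thm_MA}, the barycenter of $K^\circ$ is the origin. Hence the center of $M$ is the Santal\'o point of $K$.

A second affine hemisphere with anchor $K$ therefore has the same center. Up to the same reflection, it equals $M_{\vphi_1}$ for another solution $\vphi_1$ of (\ref{eq_MA}). Theorem \ref{thm_MA} gives $\vphi_1(x) = \lambda \vphi_0(x / \lambda + a)$. By (\ref{eq_linear}), the map $(x,t) \mapsto (x + \lambda t a, \lambda t)$ carries $M_{\vphi_1}$ onto $M_{\vphi_0}$. Both this map and the reflection fix $K$ pointwise.
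\end{proof}

\end{document}
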